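# Exact Degrees of Freedom Corrections in Shape-Restricted Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

This article determines the first-order relation between the residual sum of squares, the loss and the degrees of freedom of shape-restricted least squares. Meyer and Woodroofe (2000) showed that each degree of freedom removes between one and two units of error variance from the expected residual sum of squares. They obtained a factor of about 1.5 for monotone regression. To our knowledge, the factor for convex regression has remained unknown.

For Gaussian errors, a regular grid and a smooth, nondegenerate regression function, we prove that the factor tends to $1+d/4$ for convex regression in dimension $d\le3$. It tends to $1+1/(2k)$ when the $k$th derivative of a univariate function is restricted to be nonnegative. We also prove laws of large numbers for the loss and the degrees of freedom. In particular, the number of kinks of the univariate convex least squares estimator is asymptotic to a universal constant times $n^{1/5}\sigma^{-2/5}\int (f'')^{2/5}$. These results give a bias-corrected variance estimator and a ratio-consistent estimator of the loss.

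## 1 Introduction

Least squares under a shape restriction needs no tuning parameter, because the data determine the complexity of the fit. For the same reason, the usual accounting for linear models does not apply. In a correctly specified linear model of dimension $D$, both the risk and the expected reduction in the residual sum of squares equal $\sigma^2D$. Under a shape restriction the dimension is random and the two quantities differ. We address three questions:

1. How does the dimension of the fit grow with the sample size?
2. By what multiple of it should the residual degrees of freedom be reduced?
3. What does it reveal about the unobserved loss?

### 1.1 Motivating applications

The first application is variance estimation. Let $D_n$ be the divergence of the fitted vector with respect to the data, and let $\mathrm{RSS}_n$ be the residual sum of squares. Define $c_n$ by

$$
\mathbb E\,\mathrm{RSS}_n=\sigma^2\,(n-c_n\,\mathbb E D_n). \tag{1}
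$$

Meyer and Woodroofe (2000) proved that $1\le c_n\le2$ and proposed the estimator $\mathrm{RSS}_n/(n-1.5D_n)$ for monotone regression. Software for more general shapes leaves the multiplier as a user-specified number between 1 and 2 (Liao and Meyer, 2019). The problem is to decide whether $c_n$ converges for such shapes, and whether its limit depends on the unknown function.

The second application is the assessment of accuracy. Stein's unbiased risk estimate (SURE) fluctuates at order $\sqrt n$. The total squared error of a univariate convex fit has order $n^{1/5}$, so SURE cannot estimate it with small relative error. A known limiting ratio between the loss and $\sigma^2D_n$ would provide such an estimate.

### 1.2 A scaling framework for the correction factor

Our analysis rests on one quantity: the expected gain $w_n(\sigma)$ in the least squares criterion when the truth is replaced by the fit. Stein's identity gives $c_n=2w_n(\sigma)/\{\sigma w_n'(\sigma)\}$. It therefore suffices to find the power of $\sigma$ that governs $w_n$.

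We divide the design into blocks, on each of which the relevant derivative of the truth is nearly constant. Fitting the blocks separately bounds $w_n$ from above. Forcing the fit to equal the truth near the block boundaries bounds it from below. The main step is to show that these bounds agree to first order. A change of scale then gives the following limits.

| Restriction | Order of $D_n$ | Limit of $c_n$ | Limit of loss$/(\sigma^2D_n)$ |
|---|---|---|---|
| Monotone, $d=1$ | $n^{1/3}$ | $3/2$ | $1/2$ |
| Convex, $d=1$ | $n^{1/5}$ | $5/4$ | $3/4$ |
| Convex, $d=2$ | $n^{1/3}$ | $3/2$ | $1/2$ |
| Convex, $d=3$ | $n^{3/7}$ | $7/4$ | $1/4$ |
| $f^{(k)}\ge0$, $d=1$ | $n^{1/(2k+1)}$ | $1+1/(2k)$ | $1-1/(2k)$ |

### 1.3 Connections with existing work and our contributions

Monotone estimation has a detailed global theory, based on the explicit description of the estimator through a convex minorant. See Groeneboom (1985) and Durot (2007) for the loss, and Meyer and Woodroofe (2000) and Groeneboom (2011) for the number of jumps. The first row of the table belongs to that theory, and we do not claim it as new.

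Convex regression has no comparable formula. Mammen (1991) obtained local rates, and Groeneboom, Jongbloed and Wellner (2001) found the pointwise limit distribution. Balabdaoui and Wellner (2007) studied higher-order restrictions in density estimation. Global risk bounds were established by Guntuboyina and Sen (2015), Chatterjee (2016) and Bellec (2018) for $d=1$, and by Han and Wellner (2016) and Kur, Gao, Guntuboyina and Sen (2024) in higher dimensions. These bounds hold up to constant or logarithmic factors, so they do not identify $c_n$. Chen, Lin and Sen (2020) gave finite-sample formulas for $D_n$ in multivariate problems.

We obtain the limit of $c_n$ in the last four rows of the table, together with asymptotic equivalents for the loss and for $D_n$. For $d=2,3$, this replaces risk bounds containing logarithmic factors by an exact first-order limit at each smooth, nondegenerate truth.

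Several ingredients come from earlier work. The variational view of least squares follows Chatterjee (2014), and the gain is proportional to the likelihood ratio statistic studied by Han, Sen and Shen (2022). Differentiation in the noise level is familiar from Guo, Shamai and Verdú (2005). Related integral identities for projections and Gaussian widths appear in Pathak and Zhivotovskiy (2026) and Zadik (2026). The comparison of subadditive and superadditive versions of a functional is a standard method in Euclidean optimization (Yukich, 1998).

### 1.4 Organization of the paper

Section 2 introduces the model, the corrected estimators and the finite-sample identities. Section 3 states the limit theorems, and Section 4 discusses their scope. All proofs are in the Supplementary Material that follows the references.

## 2 Variance and Loss Estimation under Shape Restrictions

We first specify the model and the restrictions, and then define the estimators.

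### 2.1 Model and assumptions

Divide $(0,1)^d$ into $n=m^d$ congruent cubes with centers $x_1,\dots,x_n$. We observe

$$
Y_i=\theta_i+\sigma Z_i,\qquad \theta_i=f(x_i),\qquad Z_i\overset{iid}{\sim}N(0,1),
$$

where $\sigma>0$. Throughout, either $d=1$ and $k\ge1$, or $d\in\{2,3\}$ and $k=2$. In every case $d<2k$.

For an open convex set $U$, let $\mathcal C(U)$ consist of the functions on $U$ that

- are nondecreasing, if $k=1$;
- are convex, if $k=2$;
- have a convex derivative of order $k-2$, if $k\ge3$.

Write $\nabla^kg$ for the $k$th derivative when $d=1$, regarded as a $1\times1$ matrix, and for the Hessian otherwise. Membership in $\mathcal C(U)$ is a local property. Up to modification on a null set, it is equivalent to $\nabla^kg\succeq0$ in the sense of distributions. The class is a convex cone and contains every polynomial of degree less than $k$.

Let $K_n$ be the closure of $\{(g(x_i))_{i\le n}:g\in\mathcal C((0,1)^d)\}$, and let $\hat\theta$ be the Euclidean projection of $Y$ onto $K_n$. Put

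$$
\mathrm{RSS}_n=\|Y-\hat\theta\|^2,\qquad L_n=\|\hat\theta-\theta\|^2,\qquad D_n=\sum_{i=1}^n\frac{\partial\hat\theta_i}{\partial Y_i}.
$$

The divergence exists almost everywhere because the projection is Lipschitz. We use two assumptions.

**(A1)** The function $f$ belongs to $\mathcal C((0,1)^d)$ and is $k$ times continuously differentiable on $[0,1]^d$.

**(A2)** The integral $I(f)=\int_{[0,1]^d}\{\det\nabla^kf(x)\}^{2/(2k+d)}\,dx$ is positive.

Under (A1), assumption (A2) only requires $\nabla^kf$ to be positive definite at one point. Flat regions are allowed.

### 2.2 The degrees of freedom: examples

When $K_n$ is polyhedral, $D_n$ is almost surely the dimension of the smallest face containing $\hat\theta$ (Meyer and Woodroofe, 2000).

*Example 1. Monotone regression.* Here $D_n$ is the number of distinct fitted values.

*Example 2. Univariate convex regression.* Here $D_n$ is two plus the number of kinks in the linear interpolant of the fit.

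*Example 3. Multivariate convex regression.* The cone is again polyhedral, and $D_n$ can be computed from the active constraints (Chen, Lin and Sen, 2020).

### 2.3 The corrected estimators and finite-sample identities

**Procedure 1.** For $c\ge0$, let $\hat\sigma_c^2=\mathrm{RSS}_n/\max(n-cD_n,\,n/2)$. Set $c^*=1+d/(2k)$. Estimate the error variance by $\hat\sigma^2_{c^*}$ and the loss by

$$
\hat L_n=\Big(1-\frac d{2k}\Big)\,\hat\sigma^2_{c^*}\,D_n .
$$

To analyze the procedure, define the gain at noise level $s>0$ and its expectation by

$$
W_n(s)=\max_{v\in K_n-\theta}\Big\{s\langle Z,v\rangle-\tfrac12\|v\|^2\Big\},\qquad w_n(s)=\mathbb EW_n(s).
$$

The next proposition holds for any closed convex set $K_n$ containing $\theta$.

**Proposition 1.** *The functions $W_n$ and $w_n$ are convex and differentiable, and the following statements hold.*

*(a) $\mathrm{RSS}_n=\sigma^2\|Z\|^2-2W_n(\sigma)$ and $L_n=2\{\sigma W_n'(\sigma)-W_n(\sigma)\}$. Moreover, $0\le L_n\le\sigma W_n'(\sigma)\le2W_n(\sigma)$.*

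*(b) $w_n'(\sigma)=\sigma\,\mathbb ED_n$. Hence $c_n=2w_n(\sigma)/\{\sigma w_n'(\sigma)\}$ whenever $\mathbb ED_n>0$.*

*(c) $\operatorname{Var}W_n(\sigma)\le2\sigma^2w_n(\sigma)$ and $\mathbb E\{D_n-W_n'(\sigma)/\sigma\}^2\le4w_n(\sigma)/\sigma^2$.*

## 3 Theoretical Analysis

This section evaluates $w_n$ to first order and derives the consequences for Procedure 1.

### 3.1 Asymptotic set-up

We keep $k,d,f,\sigma$ fixed and let $m\to\infty$. Write

$$
N=n^{d/(2k+d)},\qquad p=\frac{4k}{2k+d}.
$$

Since $d<2k$, we have $N=o(\sqrt n)$ and $1<p<2$.

The limiting constant is defined through a white noise problem. Let $B$ be Gaussian white noise on $\mathbb R^d$, so that $B(h)$ is centered Gaussian and $\mathbb E B(h)B(g)=\int hg$. For functions, $\|\cdot\|$ denotes the $L^2$ norm. Put

$$
J(h)=\sigma B(h)-\tfrac12\|h\|^2 .
$$

For a positive definite $d\times d$ matrix $A$, let $F_A(u)=Au^k/k!$ if $d=1$, and $F_A(u)=u^\top Au/2$ otherwise. Thus $\nabla^kF_A=A$.

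Call $h$ *$A$-admissible* on an open parallelepiped $P$ if it vanishes outside a compact subset of $P$ and $F_A+h\in\mathcal C(\mathbb R^d)$. Define

$$
\kappa(A,\sigma)=\sup_{P,\,H}\ \frac1{|P|}\,\mathbb E\max_{h\in H}J(h). \tag{2}
$$

The supremum is over all open parallelepipeds $P$ and all nonempty finite families $H$ of $A$-admissible functions on $P$. Set $\kappa=\kappa(\mathrm{Id},1)$, which depends only on $(k,d)$.

### 3.2 Asymptotics of the gain

**Theorem 1.** *We have $0<\kappa<\infty$. Under (A1), for every $\sigma>0$,*

$$
\lim_{n\to\infty}\frac{w_n(\sigma)}N=\kappa\,I(f)\,\sigma^{p}.
$$

The limit separates the effect of $f$ from that of $\sigma$. For this reason the correction factor depends on neither.

### 3.3 Degrees of freedom, loss and the correction factor

**Theorem 2.** *Under (A1), the following limits hold in $L^1$:*

$$
\frac{D_n}N\to p\,\kappa\,I(f)\,\sigma^{p-2},\qquad \frac{L_n}N\to2(p-1)\,\kappa\,I(f)\,\sigma^{p}.
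$$

*If (A2) also holds, then*

$$
c_n\to1+\frac d{2k},\qquad\text{and}\qquad \frac{L_n}{\sigma^2D_n}\to1-\frac d{2k}\quad\text{in probability}.
$$

For univariate convex regression, Theorem 2 says that

$$
\frac{\#\{\text{kinks}\}}{n^{1/5}}\to\frac{8\kappa}5\,\sigma^{-2/5}\int_0^1(f'')^{2/5},\qquad
\frac{L_n}{n^{1/5}}\to\frac{6\kappa}5\,\sigma^{8/5}\int_0^1(f'')^{2/5}.
$$

**Remark 1.** The monotone case provides an independent check. Chernoff's distribution has variance approximately $0.26356$, which gives the loss constant $4^{2/3}\times0.26356\approx0.6641$. The vertex density in Groeneboom (2011) is approximately $2.10848$, which gives the constant $2^{-2/3}\times2.10848\approx1.3283$ for $D_n$. Their ratio is $1/2$ to this accuracy, in agreement with Theorem 2.

### 3.4 Properties of the corrected estimators

Let $\mathrm{SURE}_n=\mathrm{RSS}_n+2\sigma^2D_n-n\sigma^2$, computed with the true variance.

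**Theorem 3.** *Assume (A1) and (A2).*

*(a) For every fixed $c\ge0$,*

$$
\frac nN\,\big(\mathbb E\hat\sigma_c^2-\sigma^2\big)\to(c-c^*)\,p\,\kappa\,I(f)\,\sigma^p .
$$

*Thus $c^*$ is the only multiplier for which the bias is $o(N/n)$.*

*(b) In probability, $\hat L_n/L_n\to1$, whereas $|\mathrm{SURE}_n-L_n|/L_n\to\infty$.*

In particular, the multiplier 1.5 overcorrects for convex regression when $d=1$, is asymptotically exact when $d=2$, and undercorrects when $d=3$. The correction concerns the bias, and it leaves the $\sqrt n$ limit distribution of the variance estimator unchanged.

## 4 Discussion

For the restrictions studied here, a scaling exponent determines the correction factor. The constant $\kappa$ cancels from both estimators in Procedure 1. For $k\ge2$ we have characterized it by (2), but have not evaluated it.

Several questions remain. First, the limits hold for fixed $f$ and cannot be uniform. If $f$ is a polynomial of degree less than $k$, then $K_n-\theta=K_n$, so $w_n(\sigma)$ is proportional to $\sigma^2$ and $c_n=1$ exactly. The transition between this case and (A2) is not described here. Second, our proofs use a regular grid and Gaussian errors. Third, we do not treat convex regression with $d\ge4$, where the entropy integral used in the proof diverges.

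---

# Supplementary Material

Section A proves Proposition 1, and Section B proves Theorems 1–3. For a random variable $X$, we write $\|X\|_q=(\mathbb E|X|^q)^{1/q}$.

## A Proofs of the results in Section 2

We use the following identities of Stein (1981). See also Bellec and Zhang (2021).

**Result 1.** *If $u:\mathbb R^n\to\mathbb R^n$ is Lipschitz with Jacobian $G$ and $Z\sim N(0,\mathrm{Id})$, then*

$$
\mathbb E\langle Z,u(Z)\rangle=\mathbb E\operatorname{tr}G,\qquad
\mathbb E\{\langle Z,u(Z)\rangle-\operatorname{tr}G\}^2=\mathbb E\|u(Z)\|^2+\mathbb E\operatorname{tr}G^2 .
$$

**Proof of Proposition 1.** As a maximum of affine functions of $s$, $W_n$ is convex. Completing the square gives

$$
W_n(s)=\tfrac12s^2\|Z\|^2-\tfrac12\operatorname{dist}^2(sZ,K_n-\theta).
$$

The maximizer $v_s$ is the projection of $sZ$ onto $K_n-\theta$, and $v_\sigma=\hat\theta-\theta$. The squared distance to a closed convex set is differentiable, so $W_n'(s)=\langle Z,v_s\rangle$ and $\nabla_ZW_n(s)=sv_s$. This proves the two identities in (a).

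Since $0\in K_n-\theta$, the projection inequality gives $\|v_s\|^2\le s\langle Z,v_s\rangle$. Combining this with $W_n(s)=sW_n'(s)-\|v_s\|^2/2$ proves the inequalities in (a).

The bound $0\le W_n'(s)\le s\|Z\|^2$ permits differentiation under the expectation. Apply Result 1 to $u=v_\sigma/\sigma$. Its Jacobian is that of a convex projection, so it is symmetric with eigenvalues in $[0,1]$, and its trace is $D_n$. The first identity gives $w_n'(\sigma)=\sigma\mathbb ED_n$. Together with (a) and (1), this proves (b).

The second identity gives

$$
\mathbb E\{D_n-W_n'(\sigma)/\sigma\}^2\le\mathbb EL_n/\sigma^2+\mathbb ED_n\le4w_n(\sigma)/\sigma^2 .
$$

Finally, the Gaussian Poincaré inequality gives $\operatorname{Var}W_n(\sigma)\le\sigma^2\mathbb EL_n\le2\sigma^2w_n(\sigma)$. ∎

## B Proofs of the results in Section 3

### B.1 Rescaling and preliminary estimates

Put $T=n^{1/(2k+d)}$ and $\delta=T/m$. Then $N=T^d$ and $\delta^{d/2}=T^{-k}$. The points $u_i=Tx_i$ are the centers of cubes of side $\delta$, called *cells*, which partition $(0,T)^d$.

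A *box* is an open axis-parallel rectangle made up of whole cells. For a box $R$, let $3R$ be its concentric dilation by the factor 3. For a function $h$ on a box, let $h^\delta$ equal $h(u_i)$ on the $i$th cell of the box and zero outside the box.

Realize the errors as $Z_i=\delta^{-d/2}B(\mathbf 1_{\text{cell }i})$. Set $F(u)=T^kf(u/T)$, and associate to a candidate $g$ the function $h(u)=T^k(g-f)(u/T)$. Then $(g-f)(x_i)=\delta^{d/2}h(u_i)$, so

$$
W_n(\sigma)=\sup\big\{J(h^\delta):F+h\in\mathcal C((0,T)^d)\big\},\qquad \nabla^kF(u)=\nabla^kf(u/T). \tag{3}
$$

Let $\mathcal G$ be the class of $g\in\mathcal C((-1,1)^d)$ with $|\nabla^jg|\le1$ for $0\le j<k$. Bounds on derivatives of positive order are understood almost everywhere. We write $\mathcal N$ for covering numbers and use two classical facts.

**Result 2.** *For every probability measure $\mu$ on $(-1,1)^d$ and every $\varepsilon>0$,*

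$$
\log\mathcal N(\varepsilon,\mathcal G,L^2(\mu))\le C(1+\varepsilon^{-d/k}),
$$

*where $C$ depends only on $(k,d)$.*

For $k=1$, see van der Vaart and Wellner (1996, Theorem 2.7.5). For $k\ge2$ the bound holds even in the supremum norm. It is due to Bronshtein (1976) for $k=2$, and to Birman and Solomjak (1967) for $d=1$.

**Result 3.** *Let $\mathcal F\subset L^2(\mathbb R^d)$ be countable. Suppose that $\sup_{\phi\in\mathcal F}\|\phi\|\le b\le C_0$ and $\log\mathcal N(\varepsilon,\mathcal F,L^2)\le C_0(1+\varepsilon^{-d/k})$ for all $\varepsilon>0$. Then*

$$
\Big\|\sup_{\phi\in\mathcal F}|B(\phi)|\Big\|_4\le C\,b^{\,1-d/(2k)},
$$

*where $C$ depends only on $(C_0,k,d)$.*

This is Dudley's entropy bound combined with Gaussian concentration. The entropy integral converges because $d<2k$.

**Lemma 1.** *There are constants $m_0$ and $C$, depending only on $(k,d)$, with the following property. Let $R$ be a box with at least $m_0$ cells along each side. Let $g\in\mathcal C(3R)$, and let $\rho$ be the root mean square of $g$ over the cell centers in $3R$. In coordinates in which $R=(-1,1)^d$,*

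$$
|\nabla^jg|\le C\rho\quad\text{on }R,\qquad 0\le j<k .
$$

**Proof.** If $m_0$ is large, a subcube of $(-3,3)^d$ of a given side length contains at least a fixed fraction of the centers. It therefore contains a center at which $|g|\le C\rho$. Call such a center *good*.

Suppose $d=1$. Choose $k$ good centers, separated by a fixed distance, in each of $(-3,-1)$, $(-1,1)$ and $(1,3)$. For $k=1$, monotonicity proves the claim.

For $k\ge2$, a divided difference of order $k-1$ is a weighted average of $g^{(k-1)}/(k-1)!$ over the convex hull of its nodes. The divided differences at the left and right groups of centers are $O(\rho)$. Since $g^{(k-1)}$ is nondecreasing, $|g^{(k-1)}|\le C\rho$ on $R$.

Let $q$ be the Taylor polynomial of $g$ of degree $k-2$ at zero. Then $g-q$ and its derivatives of order less than $k$ are $O(\rho)$ on $R$. Hence $q$ is $O(\rho)$ at the middle group of centers, and interpolation bounds its coefficients by $C\rho$. This proves the claim for $d=1$.

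Suppose $d\ge2$. Choose a good center in each of the $2^d$ cubes $\prod_j\pm(2,3)$. Their convex hull contains $[-2,2]^d$, so $g\le C\rho$ there. Choose also a good center $x_0\in(-\frac12,\frac12)^d$. For $x\in[-2,2]^d$, the point $x'=(3x_0-x)/2$ lies in $[-2,2]^d$, and convexity gives

$$
g(x)\ge3g(x_0)-2g(x')\ge-C\rho .
$$

A convex function that is $O(\rho)$ on $[-2,2]^d$ has Lipschitz constant $O(\rho)$ on $R$. ∎

Lemma 1 does not apply near the boundary of the domain. There we use the following cruder bound.

**Lemma 2.** *Let $R$ be a box with at most $M$ cells along each side, where $M\ge2$. Then*

$$
\Big\|\sup\big\{B(g^\delta):g\in\mathcal C(R),\ \|g^\delta\|\le1\big\}\Big\|_4\le C(\log M)^d .
$$

**Proof.** Because $\mathcal C(R)$ is a cone, the supremum equals that of $\sum_iZ_ig(u_i)$ subject to $\sum_ig(u_i)^2\le1$.

Split the cell indices along each side into $O(\log M)$ intervals. We require that each interval either is a singleton, or has at least $m_0$ indices and has its concentric triple inside the side. This is achieved by using singletons near the two ends and lengths that grow geometrically toward the middle. Products of these intervals divide $R$ into $O((\log M)^d)$ pieces.

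Consider a piece with $n'$ centers and $d'\ge1$ nonsingleton sides. Restrict $g$ to the $d'$-dimensional coordinate slice through these centers. Its root mean square over the piece, tripled in those $d'$ directions, is at most $(n')^{-1/2}$. By Lemma 1, its restriction to the piece lies in $C(n')^{-1/2}\mathcal G$, with $\mathcal G$ taken in dimension $d'$.

Apply Results 2 and 3 with $\mu$ uniform on the $n'$ centers. The supremum of the contribution of this piece then has $L^4$ norm at most $C$. A piece consisting of one center contributes at most $|Z_i|$. Summing over the pieces completes the proof. ∎

**Lemma 3.** *We have $\kappa>0$, and, as an identity in $(0,\infty]$,*

$$
\kappa(A,\sigma)=\kappa\,\sigma^p(\det A)^{2/(2k+d)} .
$$

**Proof.** Let $\phi\ne0$ be smooth and compactly supported in the unit cube. For small $t>0$, both $t\phi$ and $-t\phi$ are $\mathrm{Id}$-admissible. With $\sigma=1$, the expected maximum of $J$ over these two functions is $t\,\mathbb E|B(\phi)|-t^2\|\phi\|^2/2$, which is positive for small $t$.

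For the identity, define $a>0$ and a matrix $\Lambda$ by

$$
a^2=\sigma^p(\det A)^{2/(2k+d)},\qquad \Lambda=(aA^{-1})^{1/k}.
$$

Then $F_A(\Lambda v)=aF_{\mathrm{Id}}(v)$ and $a^2\det\Lambda=\sigma^2$. Hence $h(u)=a\tilde h(\Lambda^{-1}u)$ is $A$-admissible on $\Lambda P$ if and only if $\tilde h$ is $\mathrm{Id}$-admissible on $P$.

As a process indexed by $\tilde h$, $J(h)$ has the law of $\sigma^2\{B(\tilde h)-\|\tilde h\|^2/2\}$. Therefore $\kappa(A,\sigma)=\sigma^2\kappa/\det\Lambda=a^2\kappa$. ∎

### B.2 Matching bounds on a block

In this subsection, fix $A\succ0$ and $\ell>0$. Let $\Omega=\Omega_n$ be a box all of whose sides have length $(\ell+o(1))T$. Define

$$
W^-=\sup\{J(h^\delta):h\text{ is }A\text{-admissible on }\Omega\},
$$

$$
W^+=\sup\{J(h^\delta):F_A+h\in\mathcal C(\Omega)\}.
$$

Clearly $0\le W^-\le W^+$. Constants may depend on $k,d,A,\sigma,\ell$.

**Lemma 4.** *We have $\liminf_n\mathbb EW^-/|\Omega|\ge\kappa(A,\sigma)$.*

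**Proof.** Fix $P$ and $H$ as in (2). Translates of $P$ tile $\mathbb R^d$ up to a null set, so $\Omega$ contains $(1-o(1))|\Omega|/|P|$ disjoint translates.

On each translate, choose the translated member of $H$ that maximizes $J(h^\delta)$. Translation preserves admissibility, since it changes $F_A$ by a polynomial of degree less than $k$. The sum of the chosen functions is admissible on $\Omega$, because the restriction is local. Their step versions have disjoint supports, so the values of $J$ add.

Each member of $H$ has compact support and is either continuous ($k\ge2$) or of bounded variation ($k=1$). Thus $\|h^\delta-h\|\to0$, uniformly over its translates. As $H$ is finite, each translate of $P$ contributes $\mathbb E\max_{h\in H}J(h)+o(1)$ in expectation, uniformly. Taking the supremum over $P$ and $H$ proves the lemma. ∎

**Lemma 5.** *We have $\mathbb EW^+=O(N)$ and $\limsup_n\mathbb EW^+/|\Omega|\le\kappa(A,\sigma)$.*

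**Proof.** The step functions $h^\delta$ lie in a finite-dimensional space. We may therefore compute $W^+$ over a countable feasible family $\mathcal H$ containing zero.

Fix a small $\eta>0$. Choose a smooth cutoff $\chi:\Omega\to[0,1]$ that vanishes within distance $\eta T/2$ of $\partial\Omega$, equals one at distance at least $\eta T$, and satisfies $|\nabla^j\chi|\le C(\eta T)^{-j}$ for $1\le j\le k$. Constants denoted by $C$ do not depend on $\eta$.

*Step 1: local bounds.* Partition $\Omega$ into boxes with sides in $[1,3]$, called *tiles*. Call a tile $Q$ *inner* if $3Q\subset\Omega$, and *outer* otherwise. There are $O(N)$ tiles, of which $O(T^{d-1})$ are outer.

Put $Q^*=3Q$ for inner tiles and $Q^*=Q$ for outer tiles, and define

$$
M_Q(h)=1+\|h^\delta\mathbf 1_{Q^*}\|.
$$

The sets $Q^*$ have bounded overlap, so

$$
\sum_QM_Q(h)^2\le C\,(N+\|h^\delta\|^2). \tag{4}
$$

Let $z_Q$ be the center of $Q$, and put $r_Q=F_A(\cdot-z_Q)$. Then $h+r_Q\in\mathcal C(\Omega)$, and $r_Q$ and its derivatives are bounded by $C$ on $3Q$.

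Let $Q$ be inner. Lemma 1 shows that $(h+r_Q)/M_Q(h)$ lies in $C\mathcal G$ after the coordinates of $Q$ are normalized. Consequently,

$$
\|(h^\delta-h)\mathbf 1_Q\|\le C\delta^{1/2}M_Q(h). \tag{5}
$$

For $k\ge2$, this follows from the Lipschitz bound. For $k=1$, it follows by summing squared oscillations over the cells, since the total variation of $h$ on $Q$ is at most $CM_Q(h)$.

The functions $r_Q/M_Q(h)$ form a bounded one-parameter family. Hence the class $\{h\mathbf 1_Q/M_Q(h):h\in\mathcal H\}$ satisfies the entropy bound of Result 2. The same bound holds for the following three classes:

- its step versions, by taking $\mu$ uniform on the cell centers;
- its products with $\chi$, since multiplication by $\chi$ contracts $L^2$;
- the differences $(h^\delta-h)\mathbf 1_Q/M_Q(h)$, by multiplying covering numbers.

Define

$$
\xi_Q=\sup_{h\in\mathcal H}\frac{|B(h^\delta\mathbf 1_Q)|+|B(\chi h\mathbf 1_Q)|}{M_Q(h)},\qquad
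\zeta_Q=\sup_{h\in\mathcal H}\frac{|B((h^\delta-h)\mathbf 1_Q)|}{M_Q(h)} .
$$

Result 3 and (5) give

$$
\|\xi_Q\|_4\le C,\qquad \|\zeta_Q\|_4\le C\delta^{1/2-d/(4k)}=o(1). \tag{6}
$$

If $Q$ is outer, apply Lemma 2 to $h+r_Q$ and bound the single Gaussian variable $B(r_Q^\delta\mathbf 1_Q)$ separately. This gives a random variable $\xi_Q\ge0$ such that

$$
B(h^\delta\mathbf 1_Q)\le M_Q(h)\,\xi_Q\quad\text{for all }h\in\mathcal H,\qquad \|\xi_Q\|_4\le C(\log T)^d. \tag{7}
$$

*Step 2: a global bound.* Let $S=N+\sum_Q\xi_Q^2$. By (6) and (7),

$$
\|S\|_2\le CN+CT^{d-1}(\log T)^{2d}\le CN .
$$

Only functions with $J(h^\delta)\ge0$ matter for $W^+$. For such a function, (4) and the Cauchy–Schwarz inequality give

$$
\tfrac12\|h^\delta\|^2\le\sigma B(h^\delta)\le C\,(N+\|h^\delta\|^2)^{1/2}S^{1/2}.
$$

Since $S\ge N$, there is a constant $C_1$ such that

$$
\|h^\delta\|^2\le C_1S,\qquad \sum_QM_Q(h)^2\le C_1S,\qquad W^+\le C_1S. \tag{8}
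$$

This proves $\mathbb EW^+=O(N)$. Together with Lemmas 3 and 4, it also shows that $\kappa<\infty$.

Let $\mathcal E=\{S\le T^{k+d/2}\}$. Markov's inequality gives $\mathbb P(\mathcal E^c)\le CT^{d/2-k}\to0$. By (8) and the Cauchy–Schwarz inequality,

$$
\mathbb E\,W^+\mathbf 1_{\mathcal E^c}=o(N). \tag{9}
$$

*Step 3: the cutoff nearly preserves the restriction.* Consider the deterministic family

$$
\mathcal H'=\{h\in\mathcal H:\|h^\delta\|^2\le C_1T^{k+d/2}\}.
$$

On $\mathcal E$, it contains every $h\in\mathcal H$ with $J(h^\delta)\ge0$.

For large $n$, every point in the support of $\chi$ lies in a box $R$ with sides in $[\sqrt T,2\sqrt T]$ and $3R\subset\Omega$. For $h\in\mathcal H'$, the root mean square of $h$ over the centers in $3R$ is at most

$$
CT^{-d/4}\|h^\delta\|\le CT^{k/2}.
$$

Let $z_R$ be the center of $R$. The $j$th derivatives of $F_A(\cdot-z_R)$ are $O(T^{(k-j)/2})$ on $3R$. Apply Lemma 1 to $h+F_A(\cdot-z_R)$ and undo the normalization of coordinates. On the support of $\chi$, this gives

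$$
|\nabla^jh|\le CT^{(k-j)/2},\qquad 0\le j<k .
$$

By the Leibniz rule for distributions, $\nabla^k(\chi h)-\chi\nabla^kh$ is a function bounded in norm by

$$
C\sum_{j=1}^k(\eta T)^{-j}T^{j/2}=o(1),
$$

uniformly over $\mathcal H'$. Moreover, $\chi\nabla^kh\succeq-\chi A\succeq-A$.

For large $n$, each function $\chi h$ with $h\in\mathcal H'$ is therefore $(A+\eta\,\mathrm{Id})$-admissible on $\Omega$, up to a null set. Since $\mathcal H'$ is countable and contains zero, (2) and monotone convergence show that $V=\sup_{h\in\mathcal H'}J(\chi h)$ satisfies

$$
V\ge0,\qquad \mathbb EV\le\kappa(A+\eta\,\mathrm{Id},\sigma)\,|\Omega|. \tag{10}
$$

*Step 4: the cutoff costs little.* Call a tile *central* if $\chi=1$ on it. For large $n$, central tiles are inner, $\chi$ vanishes on outer tiles, and at most $C\eta N$ tiles are not central.

On an inner tile, (5) gives

$$
\|\chi h\mathbf 1_Q\|^2\le\|h\mathbf 1_Q\|^2\le\|h^\delta\mathbf 1_Q\|^2+C\delta^{1/2}M_Q(h)^2 .
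$$

Summing over tiles,

$$
J(h^\delta)-J(\chi h)\le C\delta^{1/2}\sum_QM_Q(h)^2+\sigma\sum_{Q\text{ central}}M_Q(h)\zeta_Q+\sigma\sum_{Q\text{ not central}}M_Q(h)\xi_Q .
$$

If $J(h^\delta)\ge0$, then by (8) the right side is at most

$$
\Delta=C\delta^{1/2}S+CS^{1/2}\Big(\sum_{Q\text{ central}}\zeta_Q^2+\sum_{Q\text{ not central}}\xi_Q^2\Big)^{1/2}.
$$

By (6) and (7), the expression in parentheses has expectation at most $C\eta N+o(N)$. Hence $\mathbb E\Delta\le C\sqrt\eta\,N+o(N)$.

On $\mathcal E$ we have $W^+\le V+\Delta$. Combining this with (9) and (10),

$$
\limsup_n\frac{\mathbb EW^+}{|\Omega|}\le\kappa(A+\eta\,\mathrm{Id},\sigma)+C\sqrt\eta .
$$

Let $\eta\downarrow0$ and use Lemma 3. ∎

### B.3 Proofs of the theorems

**Proof of Theorem 1.** Lemma 3 and Step 2 of Lemma 5 show that $0<\kappa<\infty$.

Fix $\eta>0$. Divide $[0,1]^d$ into cubes of side $\ell$ with centers $z_b$. Take $\ell\le\eta$ so small that $\nabla^kf$ differs from $\nabla^kf(z_b)$ by at most $\eta/2$ in operator norm on the $b$th cube.

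Dilate by $T$ and round the boundaries to cell boundaries. This gives boxes $\Omega_b$ with sides $(\ell+o(1))T$. Put $A_b^\pm=\nabla^kf(z_b)\pm\eta\,\mathrm{Id}$. For large $n$,

$$
A_b^-\preceq\nabla^kF\preceq A_b^+\quad\text{on }\Omega_b .
$$

For a symmetric matrix $A$, let $\psi(A)=(\det A)^{2/(2k+d)}$ if $A\succ0$, and $\psi(A)=0$ otherwise. This function is continuous.

If $h$ is feasible in (3), then

$$
F_{A_b^+}+h=(F_{A_b^+}-F)+(F+h)\in\mathcal C(\Omega_b).
$$

The criterion is additive over the boxes, so Lemmas 3 and 5 give

$$
\limsup_n\frac{w_n(\sigma)}N\le\kappa\,\sigma^p\sum_b\ell^d\,\psi(A_b^+).
$$

Conversely, choose an $A_b^-$-admissible function $h_b$ on each $\Omega_b$ for which $A_b^-\succ0$, and put $h_b=0$ on the other boxes. On a box of the first kind,

$$
F+h_b=(F-F_{A_b^-})+(F_{A_b^-}+h_b)\in\mathcal C(\Omega_b).
$$

Each $h_b$ vanishes near the boundary of its box. By locality, $\sum_bh_b$ is feasible in (3). Lemmas 3 and 4 give

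$$
\liminf_n\frac{w_n(\sigma)}N\ge\kappa\,\sigma^p\sum_b\ell^d\,\psi(A_b^-).
$$

Both sums converge to $I(f)$ as $\eta\downarrow0$. ∎

**Proof of Theorem 2.** Put $\omega(s)=\kappa I(f)s^p$. By Theorem 1 and Proposition 1(c), $W_n(s)/N\to\omega(s)$ in $L^2$ for every $s>0$. For $0<t<\sigma$, convexity gives

$$
\frac{W_n(\sigma)-W_n(\sigma-t)}t\le W_n'(\sigma)\le\frac{W_n(\sigma+t)-W_n(\sigma)}t .
$$

Divide by $N$, let $n\to\infty$, and then let $t\downarrow0$. This shows that $W_n'(\sigma)/N\to\omega'(\sigma)$ in $L^1$.

Parts (c) and (a) of Proposition 1 now give, in $L^1$,

$$
\frac{D_n}N\to\frac{\omega'(\sigma)}\sigma=\frac{p\,\omega(\sigma)}{\sigma^2},\qquad
\frac{L_n}N\to2\{\sigma\omega'(\sigma)-\omega(\sigma)\}=2(p-1)\,\omega(\sigma).
$$

Under (A2), $\omega(\sigma)>0$. Proposition 1(b) then gives $c_n\to2/p=1+d/(2k)$. The ratio $L_n/(\sigma^2D_n)$ converges in probability to $2-2/p=1-d/(2k)$. ∎

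**Proof of Theorem 3, statement (a).** Write $\mathrm{RSS}_n=n\sigma^2+U_n$. Proposition 1 and Theorem 1 give

$$
\|W_n(\sigma)\|_2=O(N),\qquad \|D_n\|_2=O(N),\qquad \|U_n\|_2=O(\sqrt n+N)=O(\sqrt n).
$$

Uniformly for $x\ge0$, we have $1/\max(1-x,\frac12)=1+x+O(x^2)$. Taking $x=cD_n/n$ and using $0\le D_n\le n$, we obtain

$$
\mathbb E\hat\sigma_c^2=\frac{\mathbb E\,\mathrm{RSS}_n}n+\frac{c\,\sigma^2\,\mathbb ED_n}n+O\Big(\frac{\mathbb E\{|U_n|D_n\}+\mathbb ED_n^2}{n^2}\Big).
$$

The remainder is $O\{(\sqrt n\,N+N^2)/n^2\}=o(N/n)$. By (1),

$$
\mathbb E\hat\sigma_c^2-\sigma^2=(c-c_n)\,\frac{\sigma^2\,\mathbb ED_n}n+o(N/n).
$$

Theorem 2 completes the proof. ∎

**Proof of Theorem 3, statement (b).** The moment bounds above imply that $\hat\sigma_{c^*}^2\to\sigma^2$ in probability. Hence $\hat L_n/L_n\to1$ by Theorem 2.

By Proposition 1(a),

$$
\mathrm{SURE}_n-L_n=\sigma^2(\|Z\|^2-n)+2\sigma^2\{D_n-W_n'(\sigma)/\sigma\}.
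$$

The second term is $O_P(\sqrt N)$ by Proposition 1(c). Therefore $(\mathrm{SURE}_n-L_n)/\sqrt n$ converges in distribution to $N(0,2\sigma^4)$. Since $L_n=O_P(N)=o_P(\sqrt n)$, the relative error of $\mathrm{SURE}_n$ diverges in probability. ∎
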